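\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\id}{\mathds{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\axiom}[2]{\par\smallskip\noindent\hspace{1em}(#1) #2\par\smallskip}

\title{When the order of aggregation and evaluation does not matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

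\begin{abstract}
Under ambiguity, one can evaluate an act under each plausible model and aggregate the values (ETA), or aggregate the models into one distribution for the act and evaluate that distribution (ATE). The attraction of ATE is that a single act-to-distribution mapping serves every risk attitude. We determine all monotone and continuous mappings for which the two orders agree. Suppose that there is a source of pure risk, and take two suitable expected-utility maximizers, such as any two with distinct positive constant absolute risk aversion. If the mapping never leads either of them to prefer an act that is worse under every model, then it is a Choquet mapping. We identify the capacities that can occur. For a convex set of models, the two orders then agree for every pure-risk preference, through one max--min aggregator. If randomization is independent of the ambiguous state, or if the models are atomless and form a compact family in total variation, then only Bayesian mappings survive. On arbitrarily small stakes, three risk attitudes replace two, with an exceptional class that we characterize. No comonotonicity or invariance axiom is imposed on the mapping.
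\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

Since \citet{E61}, a decision maker (DM) who is unsure about probabilities has usually been described by a set of probabilistic models, in place of the single prior of \citet{S54}. The maxmin model of \citet{GS89}, the smooth model of \citet{KMM05}, and the variational model of \citet{MMR06} all process this set in the same order: an act is scored under each model, and the scores are combined. \citet{VW25} call this order \emph{evaluate-then-aggregate} (ETA), and they introduce its opposite, \emph{aggregate-then-evaluate} (ATE). There, a mapping $\D$ first assigns one distribution to each act, and the DM's pure-risk preference is applied afterwards. The mapping is meant to carry the ambiguity component alone, so it can be combined with any risk attitude. A forecaster who reports one predictive distribution to many clients uses such a mapping.

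The main example of \citet{VW25} is the Choquet mapping, which gives the act $X$ the survival function $x\mapsto\nu(X>x)$ for a capacity $\nu$ and extends the model of \citet{S89}. They characterize it by an invariance property. They also show that a Choquet ATE preference is a worst-case ETA preference exactly when $\nu$ is supermodular, and they propose the study of other mappings. Two basic questions remain. When do the two orders give the same preferences? Which mappings other than Choquet mappings are reasonable?

The two questions are linked, because a preference is an ETA preference exactly when it respects dominance across models. An ATE preference need not do so. Consider an urn with 30 red balls and 60 blue or yellow balls, where the number of blue balls is either 15 or 45. Let $\D$ average the two quantile functions of an act, as in \citet[Example 4]{VW25}, and let the DM have the utility $x\mapsto\sqrt x$. The table compares two acts.
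\begin{center}
\begin{tabular}{c|ccc|ccc}
 &\multicolumn{3}{c|}{Payoff}&\multicolumn{3}{c}{Expected utility}\\
 &red&blue&yellow&15 blue&45 blue&under $\D$\\\hline
$X$&144&144&0&$6$&$10$&$6+2\sqrt2\approx8.83$\\
$Y$&1&324&36&$19/3$&$31/3$&$13/3+2\sqrt5\approx8.81$
\end{tabular}
\end{center}
The DM chooses $X$, although $Y$ is better whatever the urn contains. A mapping can be tailored to avoid this defect for any one utility function. We show that avoiding it for \emph{two} utility functions already determines the form of the mapping. With a source of pure risk, the mapping must be Choquet. When the models allow all events to be split evenly, as in the setting of \citet{AA63}, it must be Bayesian. Thus Choquet aggregation, and then the additivity of beliefs, follow from dominance together with the separation of ambiguity from risk attitude.

Earlier comparisons of the two orders fix the aggregation rule and ask which evaluations commute with it. \citet{MWW23} do so for worst-case aggregation, and \citet{VW26} for averaging under a second-order prior; see \citet{KZ26} for a related issue under multidimensional risk. Here both the mapping and the aggregator are unknown. Once a mapping is known to be Choquet, parts of our analysis are close to known results. The priors revealed by a Choquet integral are described by \citet{N99} and \citet{GMM04}, and max--min representations under expected utility are given by \citet{X20} and \citet{CFIL22}. \citet{K01} showed that ambiguity-averse Choquet expected utility becomes additive under independent randomization, and \citet{N07} obtained a related collapse when beliefs can be split evenly. These results assume the Choquet form, whereas our main task is to derive it. Similarly, the classical arguments for linear pooling assume that probabilities are pooled event by event \citep{M81} or that the aggregate preference is already Bayesian \citep{M95}. We assume neither.

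Section \ref{sec:prelim} sets up the problem. In Section \ref{sec:choquet}, Theorem \ref{th:two} derives the Choquet form from two risk attitudes, and Theorem \ref{th:all} characterizes agreement of the two orders for all pure-risk preferences. Theorem \ref{th:bayes} in Section \ref{sec:bayes} gives the collapse to Bayesian aggregation. In Section \ref{sec:local}, Theorem \ref{th:three} determines which triples of risk attitudes suffice when stakes are small. Section \ref{sec:con} concludes, and all proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

Fix a measurable space $(\Omega,\mathcal F)$. The set $\X$ of \emph{acts} consists of the bounded measurable real functions. We write $XAY$ for the act equal to $X$ on the event $A$ and to $Y$ elsewhere. The set $\Delta$ of \emph{models} consists of the probability measures on $\mathcal F$, with the topology of convergence on every event. The law of $X$ under $\mu$ is $X_\#\mu$.

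Let $\mathcal D$ be the set of compactly supported distributions on $\R$. For $Q,P\in\mathcal D$, put $S_Q(x)=Q((x,\infty))$, and write $Q\ge_{\rm fsd}P$ if $S_Q\ge S_P$. A \emph{statistic} is a map $\gamma:\mathcal D\to\R$ that is strictly increasing for $\ge_{\rm fsd}$ and continuous along weakly convergent sequences with supports in a common compact set. It is a \emph{certainty-equivalent statistic} if $\gamma(\delta_c)=c$ for all $c$, which can always be arranged by an increasing transformation. A \emph{utility} is a continuous strictly increasing function $u:\R\to\R$, and it defines the statistic $Q\mapsto\int u\dd Q$. We call $u$ \emph{smooth} if it is continuously differentiable with $u'>0$.

A \emph{capacity} is an increasing function $\nu:\mathcal F\to[0,1]$ with $\nu(\varnothing)=0$ and $\nu(\Omega)=1$. It is \emph{continuous} if it is continuous along monotone sequences of events. Its Choquet integral is
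$$\int X\dd\nu=\int_0^\infty\nu(X>x)\dd x+\int_{-\infty}^0(\nu(X>x)-1)\dd x.$$
A \emph{chain} is a nonempty family of events totally ordered by inclusion.

\subsection{The two frameworks and model dominance}

Throughout, $\Q\subseteq\Delta$ is a nonempty set of plausible models. We say that $\Q$ has a \emph{source of pure risk} if all its members agree with one atomless probability measure $\mathbb P$ on some sub-$\sigma$-algebra $\mathcal G$. This is the Savage setting with pure risk of \citet{VW25}.

An \emph{act-to-distribution mapping} is a map $\D:\X\to\mathcal D$. It is \emph{regular} if it has the following properties.
\axiom{R0}{$\D(c)=\delta_c$ for every constant $c$.}
\axiom{R1}{If $X\ge Y$, then $\D(X)\ge_{\rm fsd}\D(Y)$.}
\axiom{R2}{If a uniformly bounded sequence $(X_n)$ converges pointwise to $X$, then $\D(X_n)\to\D(X)$ weakly.}
For a continuous capacity $\nu$, the \emph{Choquet mapping} $\D_\nu$ is defined by $S_{\D_\nu(X)}(x)=\nu(X>x)$. It satisfies $\int u\dd\D_\nu(X)=\int u(X)\dd\nu$ for every utility $u$. For $\mu\in\Delta$, we call $\D_\mu(X)=X_\#\mu$ a \emph{Bayesian mapping}. \citet[Theorem 1]{VW25} characterize Choquet mappings by (R1), (R2), and the invariance $\D(u(X))=u_\#\D(X)$ for all utilities $u$. We do not assume any such invariance.

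An \emph{aggregator} is an increasing real functional $\rho$ on the bounded functions on $\Q$ such that $\rho(c)=c$ for constants $c$. Put $\mathfrak R_X(\mu)=X_\#\mu$ for $\mu\in\Q$. Given a statistic $\gamma$, an ATE preference ranks acts by $\gamma\circ\D(X)$, and an ETA preference ranks them by $\rho(\gamma\circ\mathfrak R_X)$. We say that $\D$ is \emph{consistent for} $\gamma$ if the following holds.
\axiom{MD}{Model dominance: If $\gamma(X_\#\mu)\ge\gamma(Y_\#\mu)$ for all $\mu\in\Q$, then $\gamma\circ\D(X)\ge\gamma\circ\D(Y)$.}
Consistency for a utility means consistency for its expected-utility statistic. If a regular mapping is not consistent for a utility, then adding a small constant to the dominating act shows that the DM strictly prefers some act to another that is strictly better under every model.

\begin{proposition}\label{prop:eta}
A regular mapping $\D$ is consistent for a certainty-equivalent statistic $\gamma$ if and only if there is an aggregator $\rho$ with $\gamma\circ\D(X)=\rho(\gamma\circ\mathfrak R_X)$ for all $X\in\X$.
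\end{proposition}

The aggregator here may depend on $\gamma$, and it need not be continuous or concave.

\section{Model dominance and the Choquet ATE model}\label{sec:choquet}

\subsection{Two risk attitudes}

We first describe the capacities and the utilities that appear in the main result.

\begin{definition}
A capacity $\nu$ is \emph{bracketed} by a set $\mathcal P\subseteq\Delta$ if, for all finite chains $\mathcal A,\mathcal B$ and all $\eps>0$, some $\mu\in\mathcal P$ satisfies
$$\mu(A)\ge\nu(A)-\eps\quad\text{for }A\in\mathcal A,\qquad \mu(B)\le\nu(B)+\eps\quad\text{for }B\in\mathcal B.$$
It is \emph{traced} by $\mathcal P$ if this holds whenever $\mathcal A=\mathcal B$.
\end{definition}

Tracing says that the decision weights attached to any ranking of finitely many events can be approximated by one model. The next result is a version of the description of revealed priors in \citet{N99} and \citet{GMM04}.

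\begin{proposition}\label{prop:chain}
For a capacity $\nu$, the following are equivalent.
\begin{enumerate}[(a)]
\item For $X,Y\in\X$, if $\int X\dd\mu\ge\int Y\dd\mu$ for all $\mu\in\Q$, then $\int X\dd\nu\ge\int Y\dd\nu$.
\item $\nu$ is bracketed by the convex hull $\conv\Q$.
\item $\nu$ is traced by $\conv\Q$.
\end{enumerate}
\end{proposition}

\begin{definition}
Smooth utilities $u,v$ form a \emph{test pair} if $r=v'/u'$ is strictly decreasing and
\begin{equation}\label{eq:test}
\lim_{x\to-\infty}u(x)=-\infty,\qquad\lim_{x\to-\infty}r(x)=\infty,\qquad\liminf_{x\to-\infty}\frac{\log r(x)}{|u(x)|}=0.
\end{equation}
\end{definition}

Thus $v$ is strictly more risk averse than $u$, and for large losses the ratio of marginal utilities grows without bound, but not exponentially in $|u|$. The utilities $-e^{-ax}$ and $-e^{-bx}$ form a test pair whenever $0<a<b$. More generally, so do any twice continuously differentiable smooth utilities whose Arrow--Pratt indices satisfy $\eps\le a_u\le a_v-\eps\le1/\eps$ for some $\eps>0$.

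\begin{theorem}\label{th:two}
Suppose that $\Q$ has a source of pure risk. Let $\D$ be regular, and let $u,v$ be a test pair. The following are equivalent.
\begin{enumerate}[(i)]
\item $\D$ is consistent for $u$ and for $v$.
\item $\D$ is consistent for every utility.
\item $\D=\D_\nu$ for a continuous capacity $\nu$ that is traced by $\conv\Q$.
\end{enumerate}
\end{theorem}

Read in one direction, Theorem \ref{th:two} says that every regular non-Choquet mapping leads one of two fixed DMs to a dominated choice. Read in the other, it says that two ETA preferences with utilities $u$ and $v$ share a regular act-to-distribution mapping only if both are Choquet expected utility preferences with the same capacity.

The link between the two DMs is monotonicity. Improving an act raises one survival function, and both DMs integrate the same increase, each against her own marginal utility. Placing the improvement on an unambiguous event with an extreme outcome turns the resulting bounds into equalities. This forces both evaluations to be additive in constant utility shifts. The two shifts are compatible only if the distribution assigned to a bet has stake-independent probabilities, and bets then determine the whole mapping.

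\begin{example}\label{ex:product}
Let $\Omega=[0,1]\times\Theta$ with $\Theta$ finite, and let $\Q$ consist of all models whose first marginal is uniform. For any capacity $\nu_0$ on $\Theta$, define $\nu(A)=\int_0^1\nu_0(A_t)\dd t$, where $A_t$ is the section of $A$ at $t$. Given a finite chain, choose for each $t$ a probability on $\Theta$ that agrees with $\nu_0$ on its sections. There are finitely many patterns of sections, so this choice can be measurable. Hence $\nu$ is traced by $\Q$, and Theorem \ref{th:two} allows non-additive capacities that need not be ambiguity averse.
\end{example}

The next example shows that one utility is not enough and that neither condition on $r$ in \eqref{eq:test} can be dropped.

\begin{example}\label{ex:mult}
Take $\Theta=\{1,2\}$ in Example \ref{ex:product}. For a utility $u$, let $\D(X)$ be the law of
$$u^{-1}\left(\tfrac12u(X(t,1))+\tfrac12u(X(t,2))\right)$$
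when $t$ is uniform. This mapping is regular, not Choquet, and consistent for $u$. Now let $u(x)=-e^{-x}$ and $w_c(x)=-\log(c+e^{-x})$ for $c\ge0$. Then
$$\int w_c\dd\D(X)=\int_0^1\Phi(w_c(X(t,\cdot)))\dd t,\qquad\Phi(f)=-\log\left(\tfrac12e^{-f_1}+\tfrac12e^{-f_2}\right),$$
which is a multiplier criterion \citep{HS01,S11}. We have
\begin{equation}\label{eq:fibre}
\Phi(f)-\Phi(g)\ge\min_{s}(f_s-g_s),\qquad\int_0^1\min_sZ(t,s)\dd t=\min_{\mu\in\Q}\int Z\dd\mu\quad\text{for }Z\in\X.
\end{equation}
So $\D$ is also consistent for every $w_c$. The pair $(w_0,w_1)$ violates only the second condition in \eqref{eq:test}, and the pair $(w_0,u)$ violates only the third.
\end{example}

\subsection{Arbitrary statistics}

We now allow all pure-risk preferences. For a capacity $\nu$ bracketed by $\Q$, define the aggregator
\begin{equation}\label{eq:rho}
\rho_\nu(\eta)=\sup_{\mathcal A,\,\eps>0}\ \inf\left\{\eta(\mu):\mu\in\Q,\ \mu(A)\ge\nu(A)-\eps\text{ for all }A\in\mathcal A\right\},
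\end{equation}
where $\mathcal A$ ranges over finite chains.

\begin{theorem}\label{th:all}
Suppose that $\Q$ has a source of pure risk, and let $\D$ be regular. The following are equivalent.
\begin{enumerate}[(i)]
\item $\D$ is consistent for every statistic.
\item $\D=\D_\nu$ for a continuous capacity $\nu$ that is bracketed by $\Q$.
\item There is one aggregator $\rho$ such that $\gamma\circ\D(X)=\rho(\gamma\circ\mathfrak R_X)$ for every statistic $\gamma$ and every act $X$.
\end{enumerate}
In (iii) one may take $\rho=\rho_\nu$. If $\Q$ is convex, these statements are also equivalent to those of Theorem \ref{th:two}.
\end{theorem}

For convex $\Q$, therefore, a mapping either fails one of two expected-utility DMs or makes the order irrelevant for all DMs, including those who violate expected utility.

The implication from (ii) to (iii) does not use the source of pure risk. Every capacity is traced by $\Delta$, as mixtures of point masses show. Hence \emph{every Choquet ATE preference is an ETA preference} when all models are allowed, with an aggregator that does not depend on the statistic. If $\nu$ is supermodular and $\Q$ is its core, then \eqref{eq:rho} is the infimum over $\Q$, which is the worst-case representation in \citet[Theorem 6]{VW25}.

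\section{Model dominance and Bayesian aggregation}\label{sec:bayes}

In Example \ref{ex:product}, the ambiguous state may depend on the randomizing device. Many applications exclude this, or specify a much smaller set of models. The following property covers both situations. It is akin to the equidivisibility of \citet{N07} and the almost-objective events of \citet{Ma04}.

\begin{definition}
An event $B$ is \emph{divisible} if, for every $n\in\mathbb N$ and $\eps>0$, it has a measurable partition $B_1,\dots,B_n$ with $|\mu(B_i)-\mu(B)/n|\le\eps$ for all $i$ and all $\mu\in\Q$. The set $\Q$ is \emph{divisible} if every event is divisible.
\end{definition}

\begin{proposition}\label{prop:div}
The set $\Q$ is divisible in each of the following cases.
\begin{enumerate}[(a)]
\item $\Omega=[0,1]\times\Theta$ for a measurable space $\Theta$, and every model in $\Q$ is the product of Lebesgue measure with a probability on $\Theta$.
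\item The models in $\Q$ are atomless, and $\Q$ is totally bounded in total variation.
\end{enumerate}
\end{proposition}

Case (a) is the Anscombe--Aumann setting. Case (b) includes finitely many atomless models, and families of Lebesgue densities that depend continuously on a parameter in a compact set. The next result requires neither a source of pure risk nor a growth condition.

\begin{theorem}\label{th:bayes}
Let $\Q$ be divisible, let $\D$ be regular, and let $u,v$ be smooth utilities with $v'/u'$ not constant. Then $\D$ is consistent for $u$ and for $v$ if and only if some $\mu^*$ in the closure of $\conv\Q$ in $\Delta$ satisfies
\begin{equation}\label{eq:seu}
\int u\dd\D(X)=\int u(X)\dd\mu^*\quad\text{and}\quad\int v\dd\D(X)=\int v(X)\dd\mu^*,\qquad X\in\X.
\end{equation}
If $v'/u'$ is strictly decreasing, then \eqref{eq:seu} is equivalent to $\D=\D_{\mu^*}$.
\end{theorem}

In case (a), with $\Q$ the set of all such product models, (MD) for a utility is the monotonicity axiom of Anscombe and Aumann. The maxmin, smooth, variational, and Choquet models all satisfy this axiom. By Theorem \ref{th:bayes}, none of them can be written in ATE form with a regular mapping common to two different smooth utilities, unless it reduces to subjective expected utility. In this setting, a risk-attitude-free ATE theory of ambiguity must give up that axiom, as the dual approach of \citet{B17} does.

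\begin{corollary}\label{cor:pool}
Let $\Q=\{\mu_1,\dots,\mu_n\}$ consist of atomless models, and let $\D$ be regular. Let $u,v$ be smooth utilities with $v'/u'$ strictly decreasing. Then $\D$ is consistent for $u$ and $v$ if and only if $\D(X)=\sum_i\lambda_iX_\#\mu_i$ for a fixed probability vector $(\lambda_i)$. It is consistent for every statistic if and only if $\D=\D_{\mu_i}$ for some $i$.
\end{corollary}

\section{Bounded stakes}\label{sec:local}

Theorem \ref{th:two} uses arbitrarily large losses. We now restrict outcomes to an open interval $M$, which may be very short. Acts and distributions take their values in compact subsets of $M$, utilities are defined on $M$, and all other definitions are unchanged.

\begin{theorem}\label{th:three}
Let $u_1,u_2,u_3$ be twice continuously differentiable smooth utilities on $M$ whose indices $a_k=-u_k''/u_k'$ satisfy $a_1<a_2<a_3$ everywhere. Consider the condition
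\begin{equation}\label{eq:dep}
(u_1')^{-\beta},\ (u_2')^{-\beta},\ (u_3')^{-\beta}\ \text{ are linearly dependent on $M$ for some }\beta\ge1.
\end{equation}
\begin{enumerate}[(i)]
\item Suppose that \eqref{eq:dep} fails and $\Q$ has a source of pure risk. A regular mapping is consistent for $u_1,u_2,u_3$ if and only if it equals $\D_\nu$ for a continuous capacity $\nu$ traced by $\conv\Q$.
\item Suppose that \eqref{eq:dep} holds and the utilities are infinitely differentiable. In the setting of Example \ref{ex:mult}, every point of $M$ has a neighborhood on which some regular non-Choquet mapping is consistent for $u_1,u_2,u_3$.
\end{enumerate}
\end{theorem}

Part (i) applies on every interval to any three distinct coefficients of constant absolute risk aversion. For positive outcomes, it also applies to any three distinct coefficients of constant relative risk aversion. Any infinitely differentiable pair with $a_1<a_3$ can be completed to a triple satisfying \eqref{eq:dep}, by setting $1/u_2'=1/u_1'+1/u_3'$. By part (ii), no such pair forces the Choquet form on sufficiently small stakes, so the number three is optimal.

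\section{Conclusion}\label{sec:con}

For a single preference, the order of aggregation and evaluation has little content, since the mapping can absorb the DM's utility. The order acquires content when one mapping must serve different risk attitudes, and two suitable ones are enough. Given a source of pure risk, the regular mappings that belong to both frameworks are exactly the Choquet mappings of Theorems \ref{th:two} and \ref{th:all}. For divisible sets of models, they are Bayesian. Any further flexibility of the ATE framework comes at the price of dominated choices.

Two questions remain open. Condition \eqref{eq:test} is sufficient, but we have not characterized all pairs of utilities that force the Choquet form on $\R$. Also, quantile averaging is consistent for every dual utility of \citet{Y87}, so restricting attention to those statistics must lead to a different class of mappings.

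\appendix
\bigskip
\begin{center}\Large Appendices: Proofs and auxiliary results\end{center}

\section{Two utilities and one mapping}\label{app:aux}

In this appendix, $\D$ is regular, $u,v$ are smooth, and $r=v'/u'$. Put
$$U(X)=\int u\dd\D(X),\qquad V(X)=\int v\dd\D(X).$$
If $a\le X\le b$, then $\D(X)$ is supported in $[a,b]$ by (R0) and (R1), so $U(X)=u(a)+\int_a^bS_{\D(X)}\dd u$, and likewise for $V$. By (R2), $U$ and $V$ are continuous along bounded pointwise convergent sequences. By (R1), whenever $a\le Y\le X\le b$,
\begin{equation}\label{eq:slope}
\Big(\min_{[a,b]}r\Big)(U(X)-U(Y))\le V(X)-V(Y)\le\Big(\max_{[a,b]}r\Big)(U(X)-U(Y)).
\end{equation}

\begin{lemma}\label{lem:affine}
Suppose that $r$ is not constant and $\D$ is consistent for $u$ and $v$. For every divisible event $B$ and act $X$, there is $\kappa(B,X)\ge0$ such that, for all $x,y\in\R$,
\begin{align*}
U(yBX)-U(xBX)&=\kappa(B,X)(u(y)-u(x)),\\
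V(yBX)-V(xBX)&=\kappa(B,X)(v(y)-v(x)).
\end{align*}
\end{lemma}

\begin{proof}
We first note that if $\int u(Y_k)\dd\mu\to\int u(Y)\dd\mu$ uniformly in $\mu\in\Q$, then $U(Y_k)\to U(Y)$. Indeed, for $\eps>0$, both $u(Y+\eps)-u(Y)$ and $u(Y)-u(Y-\eps)$ are bounded below by a positive constant. So (MD) gives $U(Y-\eps)\le U(Y_k)\le U(Y+\eps)$ for large $k$, and we let $\eps\downarrow0$. The same holds for $V$.

Define continuous increasing functions $f,g$ by $f(u(x))=U(xBX)$ and $g(v(x))=V(xBX)$. For $z\in\R^n$, put $m_u(z)=n^{-1}\sum_iu(z_i)$ and $m_v(z)=n^{-1}\sum_iv(z_i)$. Take partitions $B_1^k,\dots,B_n^k$ of $B$ as in the definition of divisibility, with error $1/k$. Let $X_z^k$ equal $z_i$ on $B_i^k$ and $X$ off $B$. By the first paragraph, $U(X^k_z)\to f(m_u(z))$ and $V(X_z^k)\to g(m_v(z))$.

Fix an interval $[a,b]$ that contains the range of $X$ and on which $r$ is not constant. Let $z\in[a,b]^n$ be such that $z_1$ maximizes and $z_2$ minimizes $r$ on $[a,b]$. Raise $z_1$ by $\eps>0$, and let $h_u,h_v$ be the resulting increases in $m_u,m_v$. Passing to the limit $k\to\infty$ in \eqref{eq:slope} gives
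$$g(m_v(z)+h_v)-g(m_v(z))\le\Big(\max_{[a,b+\eps]}r\Big)\big(f(m_u(z)+h_u)-f(m_u(z))\big).$$
As $\eps\downarrow0$, both $h_v/h_u$ and this maximum tend to $r(z_1)$. Thus $D^+g(m_v(z))\le D^+f(m_u(z))$, where $D^+$ is the upper right Dini derivative. Raising $z_2$ instead gives the opposite inequality. Hence
\begin{equation}\label{eq:dini}
D^+g(m_v(z))=D^+f(m_u(z))\quad\text{in }[0,\infty].
\end{equation}

Choose $z_3,z_4\in(a,b)$ with $r(z_3)\ne r(z_4)$, and set $z_5=\dots=z_n=t\in(a,b)$. By the inverse function theorem, varying $(z_3,z_4)$ moves $(m_u,m_v)$ over an open rectangle around $(m_u(z),m_v(z))$. By \eqref{eq:dini}, $D^+f$ is constant near $m_u(z)$, and $D^+g$ is constant near $m_v(z)$ with the same value. Every point of $u((a,b))$ equals $m_u(z)$ for some large $n$ and some $t$, and similarly for $v$. So $D^+f$ and $D^+g$ are locally constant on $u((a,b))$ and $v((a,b))$, and therefore equal one constant $\kappa$ there. This constant is finite because an increasing function is differentiable almost everywhere. A continuous function with a constant finite Dini derivative is affine. Letting $a\to-\infty$ and $b\to\infty$ completes the proof.
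\end{proof}

For $x<y$, write $\ell_u=u(y)-u(x)$ and $\bar u=(u-u(x))/\ell_u$, and define $\ell_v,\bar v$ similarly. If $r$ is strictly decreasing, then
\begin{equation}\label{eq:bar}
\bar u<\bar v\le\frac{r(x)}{r(y)}\,\bar u\quad\text{on }(x,y).
\end{equation}
In that case, $(x,y)\mapsto(\ell_u,\ell_v)$ has the positive Jacobian determinant $u'(x)u'(y)(r(x)-r(y))$, so the image of any open set contains a rectangle around each of its points. Since $\{x<y\}$ is connected, we obtain the following fact.
\axiom{F}{A function of $(x,y)$ on $\{x<y\}$ that depends only on $\ell_u$, and also depends only on $\ell_v$, is constant.}

\begin{lemma}\label{lem:theta}
Suppose that $\Q$ has a source of pure risk, $r$ is strictly decreasing, and $\D$ is consistent for $u$ and $v$. For each event $A$, there are $[0,1]$-valued functions $\theta_u,\theta_v$ such that
$$\int\bar u\dd\D(yAx)=\theta_u(\ell_u),\qquad\int\bar v\dd\D(yAx)=\theta_v(\ell_v),\qquad x<y.$$
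Each of them satisfies $|\theta(t')-\theta(t)|\le|\log(t'/t)|$ on its domain, and
\begin{equation}\label{eq:gap}
0\le\theta_v(\ell_v)-\theta_u(\ell_u)\le r(x)/r(y)-1.
\end{equation}
\end{lemma}

\begin{proof}
Put $T^u_cX=u^{-1}(u(X)+c)$, for $c$ in the open interval on which $u(\inf X)+c$ and $u(\sup X)+c$ lie in $u(\R)$. Define $T_c^v$ similarly. We claim that for every act $X$ there is $s(X)$ with
\begin{equation}\label{eq:shift}
U(T^u_cX)=U(X)+s(X)c,\qquad V(T^v_cX)=V(X)+s(X)c.
\end{equation}
Suppose first that $X$ equals a constant $t$ on some $G\in\mathcal G$ with $p=\mathbb P(G)>0$. The event $G$ is divisible because $\mathbb P$ is atomless. For small $|c|$, the acts $T_c^uX$ and $u^{-1}(u(t)+c/p)GX$ have the same expected $u$-utility under every $\mu\in\Q$. By (MD) and Lemma \ref{lem:affine}, $U(T^u_cX)=U(X)+\kappa(G,X)c/p$. The same argument applies to $V$, with the same slope. Each shifted act is again constant on $G$. So $c\mapsto U(T_c^uX)$ and $c\mapsto V(T_c^vX)$ are locally affine, hence affine, and \eqref{eq:shift} holds.

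For general $X$, take $G_k\in\mathcal G$ of positive probability with $G_k\downarrow\varnothing$, and let $t$ be a value of $X$. Applying \eqref{eq:shift} to $tG_kX$ and using (R2) proves the claim.

Two bets $yAx$ with the same $\ell_u$ are related by a shift $T_c^u$, so they have the same slope $s$. The same is true for $\ell_v$. By (F), $s(yAx)$ does not depend on $x<y$. Letting $y\downarrow x$ in \eqref{eq:shift}, with $c\neq0$ fixed, shows that it equals $1$. Thus $U(yAx)-u(x)$ depends only on $\ell_u$, and $V(yAx)-v(x)$ depends only on $\ell_v$. This defines $\theta_u$ and $\theta_v$.

Raising $y$ and lowering $x$ show, by (R1), that $t\theta(t)$ and $t(1-\theta(t))$ are increasing. Hence $|\theta(t')-\theta(t)|\le1-t/t'\le\log(t'/t)$ for $t<t'$. Finally, \eqref{eq:gap} follows from \eqref{eq:bar}.
\end{proof}

\begin{lemma}\label{lem:bets}
Suppose that $r$ is strictly decreasing, and that for each event $A$ there is a number $\nu(A)$ with $\int\bar u\dd\D(yAx)=\int\bar v\dd\D(yAx)=\nu(A)$ for all $x<y$. Then $\nu$ is a continuous capacity and $\D=\D_\nu$.
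\end{lemma}

\begin{proof}
By \eqref{eq:bar}, $\D(yAx)$ has no mass in $(x,y)$, so it equals $\nu(A)\delta_y+(1-\nu(A))\delta_x$. Properties (R0)--(R2) make $\nu$ a continuous capacity. Fix an act $X$, $t\in\R$, and $\eps>0$. Choose $a<\min\{\inf X,t\}$ and $b>\max\{\sup X,t\}$. Then
$$(t+\eps)\{X>t+\eps\}a\ \le\ X\ \le\ b\{X>t\}t.$$
By (R1), $\nu(X>t+\eps)\le S_{\D(X)}(t)\le\nu(X>t)$. Let $\eps\downarrow0$.
\end{proof}

\section{Proofs accompanying Sections \ref{sec:prelim} and \ref{sec:choquet}}

\begin{proof}[Proof of Proposition \ref{prop:eta}]
A representation by an aggregator clearly implies (MD). Conversely, put $\rho(\eta)=\sup\{\gamma\circ\D(Y):\gamma\circ\mathfrak R_Y\le\eta\}$. This functional is increasing. Comparison with constant acts, using (R0) and (MD), gives $\inf\eta\le\rho(\eta)\le\sup\eta$. By (MD), the supremum for $\eta=\gamma\circ\mathfrak R_X$ is attained at $Y=X$.
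\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
Write $I(X)=\int X\dd\nu$. Since $I(X+c)=I(X)+c$, statement (a) is equivalent to
\begin{equation}\label{eq:lip}
I(X)-I(Y)\le\sup_{\mu\in\Q}\int(X-Y)\dd\mu,\qquad X,Y\in\X.
\end{equation}
Suppose that (b) fails for $\mathcal A,\mathcal B,\eps$. The vectors $\big((\mu(A)-\nu(A))_{A\in\mathcal A},(\nu(B)-\mu(B))_{B\in\mathcal B}\big)$, for $\mu\in\conv\Q$, form a convex set disjoint from the orthant where all coordinates are at least $-\eps$. Separation gives nonnegative weights $c_A,c'_B$ with total $1$ such that $X=\sum c_A\id_A$ and $Y=\sum c'_B\id_B$ satisfy
$$\int(X-Y)\dd\mu\le\sum c_A\nu(A)-\sum c'_B\nu(B)-\eps=I(X)-I(Y)-\eps,\qquad\mu\in\Q.$$
This contradicts \eqref{eq:lip}. So (a) implies (b), and (b) clearly implies (c).

Assume (c), and let $X,Y$ be constant on the cells $E_1,\dots,E_n$ of a partition. The segment from $Y$ to $X$ splits into finitely many pieces, on each of which one ordering of the cells ranks all acts. On such a piece, $I$ is linear, with weights equal to the increments of $\nu$ along a chain. By (c), these weights are a limit of vectors $(\mu(E_i))_i$ with $\mu\in\conv\Q$. So the slope of $t\mapsto I(Y+t(X-Y))$ is at most the right side of \eqref{eq:lip}. This proves \eqref{eq:lip} for simple acts, and uniform approximation gives the general case.
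\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
By Proposition \ref{prop:chain}, (iii) implies (ii), which clearly implies (i). Assume (i), fix an event $A$, and take $\theta_u,\theta_v$ from Lemma \ref{lem:theta}. Both are defined on $(0,\infty)$, because both utilities are unbounded below. Since $\ell_v/\ell_u\in[r(y),r(x)]$, that lemma gives
\begin{equation}\label{eq:compare}
|\theta_v(b\,\ell_u)-\theta_u(\ell_u)|\le2\left(r(x)/r(y)-1\right)\qquad\text{for all }x<y\text{ and }b\in[r(y),r(x)].
\end{equation}

We first use short intervals. Letting $y\downarrow x$ in \eqref{eq:compare} shows that $\theta_v(r(x)t)-\theta_u(t)\to0$ as $t\downarrow0$, for every $x$. Every $c>0$ is a ratio of two values of $r$, since $r$ is continuous and unbounded. Therefore
\begin{equation}\label{eq:slow}
\lim_{t\downarrow0}\big(\theta_u(ct)-\theta_u(t)\big)=0\qquad\text{for every }c>0.
\end{equation}

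We next use long intervals. For each $n$, there are $x_n<y_n\le-n$ with $u(y_n)-u(x_n)=n$ and $r(x_n)/r(y_n)\le1+1/n$. Otherwise, $\log r$ would gain at least $\log(1+1/n)$ each time $u$ falls by $n$ on $(-\infty,-n]$, contradicting the last condition in \eqref{eq:test}. Put $b_n=r(y_n)$, so that $b_n\to\infty$. Applying \eqref{eq:compare} to subintervals $[x,y_n]$ of $[x_n,y_n]$ gives
\begin{equation}\label{eq:long}
|\theta_v(b_nt)-\theta_u(t)|\le2/n,\qquad0<t\le n.
\end{equation}
For $s,s'>0$, \eqref{eq:slow} and \eqref{eq:long} yield
$$\theta_v(s)-\theta_v(s')=\lim_{n\to\infty}\big(\theta_u(s/b_n)-\theta_u(s'/b_n)\big)=0.$$
So $\theta_v$ is constant, and by \eqref{eq:long}, $\theta_u$ is the same constant. Lemma \ref{lem:bets} gives $\D=\D_\nu$.

Any two acts can be moved into a compact subset of $u(\R)$ by one increasing affine map. The Choquet integral commutes with such maps, so consistency for $u$ implies statement (a) of Proposition \ref{prop:chain}. This proves (iii).
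\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
Clearly (iii) implies (i).

\emph{(ii) implies (iii).} The sets in \eqref{eq:rho} are nonempty, so $\rho_\nu$ is an aggregator. Fix $X$ and $\gamma$, put $Q=\D_\nu(X)$, and let $\mathcal B_n$ be the finite chain of events $\{X>j/n\}$, $j\in\mathbb Z$. If $\mu_n\ge\nu-1/n$ on $\mathcal B_n$, then
$$S_{X_\#\mu_n}(t)\ge S_Q(t+1/n)-1/n\qquad\text{for all }t.$$
Every weak limit point of $(X_\#\mu_n)$ then dominates $Q$. These laws have supports in a common compact set, so $\liminf_n\gamma(X_\#\mu_n)\ge\gamma(Q)$. Taking $\mu_n$ to attain the infimum in \eqref{eq:rho} for $(\mathcal B_n,1/n)$ within $1/n$, we get $\rho_\nu(\gamma\circ\mathfrak R_X)\ge\gamma(Q)$.

Now fix $\mathcal A$ and $\eps$. By bracketing, there are $\mu_n\in\Q$ with $\mu_n\ge\nu-\eps$ on $\mathcal A$ and $\mu_n\le\nu+1/n$ on $\mathcal B_n$. Then $S_{X_\#\mu_n}(t)\le S_Q(t-1/n)+1/n$, so $\limsup_n\gamma(X_\#\mu_n)\le\gamma(Q)$. Hence every infimum in \eqref{eq:rho} is at most $\gamma(Q)$.

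\emph{(i) implies (ii).} By Theorem \ref{th:two}, $\D=\D_\nu$ with $\nu$ traced by $\conv\Q$. In particular, $\nu=\mathbb P$ on $\mathcal G$. Suppose that bracketing by $\Q$ fails with tolerance $2\eps$ for chains $A_1\supseteq\dots\supseteq A_n$ and $B_1\supseteq\dots\supseteq B_n$, where repetitions are allowed. Take disjoint $G^+,G^-\in\mathcal G$, each of probability $p=\eps/2$, and replace $B_i$ by $(B_i\cup G^+)\setminus G^-$. This changes $\mu(B_i)$ by at most $p$ for every $\mu\in\Q$. By \eqref{eq:lip}, it changes $\nu(B_i)$ by at most $p$. After the replacement, therefore,
\begin{equation}\label{eq:fail}
\text{each }\mu\in\Q\text{ has }\mu(A_i)<\nu(A_i)-\eps\ \text{ or }\ \mu(B_i)>\nu(B_i)+\eps\ \text{ for some }i.
\end{equation}
Let $Y=\sum_i\id_{A_i}$ and $X=\sum_i\id_{B_i}+\id_{G^+}-\id_{G^-}$. Put $s_i(Q)=\int_{i-1}^iS_Q(t)\dd t$ and $[t]=\min\{1,\max\{0,t\}\}$. Define
$$\gamma_0=\left[\frac{s_{n+1}}p\right]\left(1+2\max_{1\le i\le n}\left[\frac{s_i-\nu(B_i)}\eps\right]\right)+2\left[1+\frac{s_0-1}p\right]\min_{1\le i\le n}\left[1+\frac{s_i-\nu(A_i)}\eps\right].$$
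This functional is weakly continuous and increasing for $\ge_{\rm fsd}$. For $\xi\in\Q\cup\{\nu\}$, the vector $(s_0,\dots,s_{n+1})$ equals
$$(1-p,\xi(B_1),\dots,\xi(B_n),p)\ \text{ at }\D_\xi(X),\qquad(1,\xi(A_1),\dots,\xi(A_n),0)\ \text{ at }\D_\xi(Y).$$
By \eqref{eq:fail}, each $\mu\in\Q$ has $\gamma_0(Y_\#\mu)=0$ or $\gamma_0(X_\#\mu)=3$. In either case, $\gamma_0(X_\#\mu)\ge\gamma_0(Y_\#\mu)+1$. However, $\gamma_0(\D_\nu(X))=1$ and $\gamma_0(\D_\nu(Y))=2$. Adding a small positive multiple of the mean to $\gamma_0$ gives a statistic that violates (MD), a contradiction.

The last assertion of the theorem follows from Proposition \ref{prop:chain}.
\end{proof}

\section{Proofs accompanying Section \ref{sec:bayes}}

We use Lyapunov's convexity theorem in the following form: given finitely many atomless probability measures, every event can be partitioned into $n$ events that have equal measure under each of them.

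\begin{proof}[Proof of Proposition \ref{prop:div}]
In case (a), let $m(t,s)$ be the Lebesgue measure of $\{t'\le t:(t',s)\in B\}$, which is jointly measurable. For $i<n$, let $B_i$ be the part of $B$ where $(i-1)m(1,s)\le n\,m(t,s)<i\,m(1,s)$, and let $B_n$ be the rest. Each section of $B$ is divided equally, so $\mu(B_i)=\mu(B)/n$ for all $\mu\in\Q$. In case (b), apply Lyapunov's theorem to a finite $\eps/2$-net of $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bayes}]
A model is traced by $\conv\Q$ exactly when it lies in the closure of $\conv\Q$, since the cells of a finite partition are differences of the events in a finite chain. So sufficiency follows from Proposition \ref{prop:chain}.

Assume consistency for $u$ and $v$. Lemma \ref{lem:affine} now applies to every event. For disjoint events $A,B$,
$$\kappa(A,yBX)=\frac{U(yB(1AX))-U(yB(0AX))}{u(1)-u(0)}=\frac{V(yB(1AX))-V(yB(0AX))}{v(1)-v(0)}.$$
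By Lemma \ref{lem:affine} for the event $B$, this quantity is affine in $u(y)$ and also affine in $v(y)$. Since $v$ is not an affine function of $u$, it does not depend on $y$. For a simple act $X$, changing its values off $A$ to $0$ one cell at a time gives $\kappa(A,X)=\kappa(A,0)$. Denote this number by $\mu^*(A)$.

For any finite partition $(E_i)$, we can now build a simple act from $0$ one cell at a time, which gives
$$U\Big(\sum_ix_i\id_{E_i}\Big)=u(0)+\sum_i\mu^*(E_i)(u(x_i)-u(0)).$$
The same formula holds for $V$ and $v$. Applied to indicators, it shows that $\mu^*$ is a finitely additive probability. By (R2), $\mu^*$ is countably additive and \eqref{eq:seu} holds for all acts. As in the proof of Theorem \ref{th:two}, consistency for $u$ implies that $\mu^*$ is traced by $\conv\Q$. The last assertion follows from Lemma \ref{lem:bets}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pool}]
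The first statement follows from Theorem \ref{th:bayes}, because $\conv\Q$ is closed. Repeated halving by Lyapunov's theorem generates a source of pure risk. If $\D$ is consistent for every statistic, then $\D=\D_{\mu^*}$ by the first statement, and $\mu^*$ is traced by $\Q$ by Theorem \ref{th:all}. So $\mu^*$ lies in the closure of $\Q$, which is $\Q$. The converse is immediate.
\end{proof}

\section{Proofs accompanying Section \ref{sec:local}}

\begin{proof}[Proof of Theorem \ref{th:three}(i)]
An increasing $C^\infty$ diffeomorphism of the outcome scale preserves the order of the indices and condition \eqref{eq:dep}. So we may take $M=\R$. Sufficiency follows from Proposition \ref{prop:chain}.

Assume consistency and fix an event $A$. Parametrize intervals $[x,y]$ by $z=(x,\tau)\in\R^2$, with $y=x+e^\tau$. Put
$$P_k(z)=\int\bar u_k\dd\D(yAx),\qquad\tau_k(z)=\log(u_k(y)-u_k(x)),\qquad d=P_3-P_1.$$
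By Lemma \ref{lem:theta}, $P_k$ is a continuous function of $\tau_k$, and $P_1\le P_2\le P_3$. It suffices to prove that $d\equiv0$. Indeed, (F) then makes $P_1=P_3$ constant, Lemma \ref{lem:bets} gives $\D=\D_\nu$, and tracing follows as in Theorem \ref{th:two}. Below, we work on arbitrary half-strips $[-N,N]\times(-\infty,N]$, and constants $C$ may depend on $N$.

\emph{Step 1: The two gaps are comparable.} The functions $\bar u_3-\bar u_2$ and $\bar u_2-\bar u_1$ vanish at $x$ and $y$. As functions of the variable $\bar u_2$, they have second derivatives
$$-(a_3-a_2)\bar u_3'/(\bar u_2')^2\qquad\text{and}\qquad-(a_2-a_1)\bar u_1'/(\bar u_2')^2.$$
A concave function that vanishes at both endpoints is nonnegative. Hence the ratio of the two functions lies between the minimum and maximum over $[x,y]$ of $(a_3-a_2)\bar u_3'/((a_2-a_1)\bar u_1')$. Integrating, we get
\begin{equation}\label{eq:ratio}
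P_3-P_2=R\,(P_2-P_1),\qquad C^{-1}\le R\le C,\qquad\lim_{\tau\to-\infty}R(x,\tau)=\frac{a_3(x)-a_2(x)}{a_2(x)-a_1(x)}.
\end{equation}

\emph{Step 2: A Harnack inequality.} We have $\tau_k=\tau+L_k(x,e^\tau)$, where $L_k(x,h)=\log\int_0^1u_k'(x+sh)\dd s$ is continuously differentiable. So $\nabla\tau_k$ extends continuously to $h=e^\tau=0$, with value $(-a_k(x),1)$. These gradients are pairwise linearly independent at $h=0$, and also for $h>0$ by the Jacobian computation preceding (F). By compactness, the inverse function theorem applies to each map $(\tau_j,\tau_k)$, $j\neq k$, with uniform radii on each half-strip. Thus, for $z,z'$ sufficiently close, there is $z''$ with
$$P_j(z'')=P_j(z)\qquad\text{and}\qquad P_k(z'')=P_k(z'),$$
and $|z''-z|\to0$ uniformly as $|z'-z|\to0$. In particular, there is $\eta>0$ such that
\begin{equation}\label{eq:order}
P_j(z)\le P_k(z')\qquad\text{whenever }j<k\text{ and }|z-z'|\le\eta.
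\end{equation}
Now take $z'$ still closer to $z$, and choose $z''$ within distance $\eta$ of $z$ with $P_1(z'')=P_1(z)$ and $P_3(z'')=P_3(z')$. By \eqref{eq:ratio} and \eqref{eq:order},
\begin{align*}
d(z'')&\le C(P_2(z'')-P_1(z''))\le C(P_3(z)-P_1(z))=Cd(z),\\
d(z')&\le C(P_3(z')-P_2(z'))\le C(P_3(z'')-P_1(z''))=Cd(z'').
\end{align*}
Iterating along line segments, we obtain
\begin{equation}\label{eq:harnack}
d(z')\le Ce^{C|z-z'|}d(z)\qquad\text{on each half-strip}.
\end{equation}
So either $d\equiv0$ or $d>0$ everywhere. Suppose the latter.

\emph{Step 3: Averaging over short intervals.} Put $d_0(\tau)=d(0,\tau)$ for $\tau\le0$. By \eqref{eq:gap}, $d_0(\tau)\le Ce^\tau$. Together with \eqref{eq:harnack}, this gives
$$\beta:=\liminf_{\tau\to-\infty}\frac{\log d_0(\tau)}{\tau}\in[1,\infty).$$
By \eqref{eq:order}, $|P_2(z')-P_2(z)|\le d(z)$ when $|z-z'|\le\eta$. Summing along paths and using \eqref{eq:harnack}, we see that $P_2(0,\tau)$ has a limit $p$ as $\tau\to-\infty$, and that
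\begin{equation}\label{eq:tail}
|P_k(x,\tau)-p|\le C\int_{-\infty}^\tau d_0(s)\dd s,\qquad\tau\le0.
\end{equation}

We use a weighting device in the spirit of \citet{P76}. For $n\ge2$, choose $t_n\le-n^2$ with $d_0(t_n)e^{-\beta t_n}\ge e^{-|t_n|/(2n)}$, and define
$$w_n(\tau)=c_n\exp\left(-\beta\tau-|\tau-t_n|/n\right),\qquad\text{where }c_n\text{ is chosen so that }\int_{-\infty}^0d_0w_n\dd\tau=1.$$
The definition of $\beta$ ensures that $t_n$ exists and that the integral converges. Integrating over $[t_n-1,t_n]$ and using \eqref{eq:harnack} gives $c_n\le Ce^{|t_n|/(2n)}$. So $w_n(0)\le Ce^{-n/2}$. The logarithmic derivative of $w_n$ is within $1/n$ of $-\beta$. Therefore $w_n\to0$ uniformly on bounded sets, and $\int_s^0w_n\dd\tau\le2w_n(s)$ for $s\le0$. By \eqref{eq:tail} and Fubini's theorem,
\begin{equation}\label{eq:bounded}
\sup_n\int_{-\infty}^0|P_k(x,\tau)-p|\,w_n(\tau)\dd\tau<\infty.
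\end{equation}

Pass to a subsequence along which $\int_{-\infty}^0(P_k(0,\tau)-p)w_n(\tau)\dd\tau$ converges for each $k$. Fix $x$ and $k$. For sufficiently negative $\tau$, define $\sigma(\tau)$ by $\tau_k(0,\sigma)=\tau_k(x,\tau)$, so that $P_k(x,\tau)=P_k(0,\sigma(\tau))$. As $\tau\to-\infty$, we have $\sigma'(\tau)\to1$ and $\sigma(\tau)-\tau\to\log(u_k'(x)/u_k'(0))$. Consequently,
$$\frac{w_n(\tau)}{w_n(\sigma(\tau))\,\sigma'(\tau)}\to\left(\frac{u_k'(x)}{u_k'(0)}\right)^{\beta}\qquad\text{as }n\to\infty\text{ and }\tau\to-\infty\text{ jointly}.$$
Bounded ranges of $\tau$ contribute nothing in the limit. Changing variables and using \eqref{eq:bounded}, we find constants $q_k$ such that, for all $x$,
$$F_k(x):=\lim_n\int_{-\infty}^0(P_k(x,\tau)-p)w_n(\tau)\dd\tau=q_ku_k'(x)^\beta.$$

\emph{Step 4: Linear dependence.} By \eqref{eq:harnack} and the normalization of $w_n$, we have $F_3(x)>F_1(x)$. By \eqref{eq:ratio},
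$$(a_2-a_1)(F_3-F_2)=(a_3-a_2)(F_2-F_1).$$
Hence $F_k=f+ga_k$ for continuous functions $f$ and $g>0$ that do not depend on $k$. Let $W=(W_1,W_2,W_3)$ with $W_k=(u_k')^{-\beta}$, so that $W_k'=\beta a_kW_k$. Multiplying $F_k=f+ga_k$ by $W_k$ gives $q=fW+gW'/\beta$. Choose a nonzero $c\in\R^3$ orthogonal to $q$ and $W(0)$. The function $c\cdot W$ solves the linear equation $f\phi+g\phi'/\beta=0$ and vanishes at $0$, so it vanishes identically. This is \eqref{eq:dep}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}(ii)]
Let $W_k=(u_k')^{-\beta}$ and $c\cdot W\equiv0$ with $c\neq0$. Write $\mathbf u=(u_1,u_2,u_3)$. We first show that $\mathbf u',\mathbf u'',\mathbf u'''$ are linearly independent at every point. The first two are independent because the $a_k$ are distinct. The vector $(c_kW_k/u_k')_k$ is orthogonal to both, since $\sum c_kW_k=\sum c_kW_ka_k=0$. Differentiating shows that its inner product with $\mathbf u'''$ is $(\beta+1)\sum c_kW_ka_k^2$, which is nonzero by the Vandermonde determinant.

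Fix $x_0\in M$. For $s\in[-1/2,1/2]$, put $h(s)=-\sinh(2\beta s)$. All integrals in $s$ below are over this interval. Let $\sigma_0=-\int sh(s)\dd s$ and $q=\sigma_0W'(x_0)/\beta$. At every $m\in M$, the vectors $W(m)$ and $W'(m)$ span $c^\perp$. So $q=b(m)W(m)+\sigma(m)W'(m)/\beta$ for $C^\infty$ functions $b,\sigma$ with $\sigma(x_0)=\sigma_0$. Equivalently,
\begin{equation}\label{eq:q}
q_k(u_k')^{\beta+1}=bu_k'-\sigma u_k''.
\end{equation}

For $(m,l)$ near $(x_0,0)$, we seek $H(s)=h(s)+(1/4-s^2)\pi(s)$, where $\pi$ is a polynomial of degree at most two with coefficients depending on $(m,l)$, such that
\begin{equation}\label{eq:moment}
\int H(s)u_k'(m+sl)\dd s=q_k\,l\left(\int u_k'(m+sl)\dd s\right)^{\beta+1},\qquad k=1,2,3.
\end{equation}
By \eqref{eq:q}, the right side is $l(b\mathbf u'-\sigma\mathbf u'')(m)+O(l^3)$. Express both sides in the basis $\mathbf u'(m),\mathbf u''(m),\mathbf u'''(m)/2$, and divide the three coordinates by $1,l,l^2$. By Taylor's formula, the result is a linear system for $\pi$ with $C^\infty$ coefficients in $(m,l)$. At $l=0$, it reads
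$$\int H\dd s=0,\qquad\int sH\dd s=-\sigma(m),\qquad\int s^2H\dd s=0.$$
Its matrix there is the Gram matrix of $1,s,s^2$ for the weight $1/4-s^2$, which is invertible. So the solution $\pi$ is $C^\infty$ in $(m,l)$ near $(x_0,0)$, and it vanishes at $(x_0,0)$.

For $x<y$ near $x_0$, put $m=(x+y)/2$ and $l=y-x$, and define
$$S(t;x,y)=\tfrac12+\eps\,l^{\beta-1}H\left(\frac{t-m}{l}\right),\qquad x\le t<y.$$
Take a sufficiently small neighborhood of $x_0$, with compact closure in $M$, and then a small $\eps>0$. Then $S$ lies in $(0,1)$ and is strictly decreasing in $t$. With $s=(t-m)/l$, differentiation gives
$$\partial_yS=\eps\,l^{\beta-2}\left((\beta-1)h(s)-(\tfrac12+s)h'(s)+(\tfrac12+s)\,o(1)\right),$$
where $o(1)\to0$ uniformly in $s$ as $(m,l)\to(x_0,0)$. The first two terms sum to at least $2(\frac12+s)$. This is clear for $s\le0$, and for $s>0$ it follows from $\sinh(2\beta s)\le2(\frac12+s)\cosh(2\beta s)$. Hence $\partial_yS\ge0$ on a small enough neighborhood. The symmetric computation, with $s$ replaced by $-s$, gives $\partial_xS\ge0$.

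Let $K(x,y)$ be the distribution on $[x,y]$ whose survival function on $[x,y)$ is $S$. Put $K(x,x)=\delta_x$ and $K(y,x)=K(x,y)$. Then $K$ is weakly continuous and increasing for $\ge_{\rm fsd}$, so
$$\D(X)=\int_0^1K(X(t,1),X(t,2))\dd t$$
is a regular mapping. It is not Choquet, because $K(x,y)$ has mass in $(x,y)$. By \eqref{eq:moment},
$$\int u_k\dd K(x,y)=\Phi_k(u_k(x),u_k(y)),\qquad\Phi_k(f)=\tfrac12(f_1+f_2)+\eps q_k|f_1-f_2|^{\beta+1}.$$
For small $\eps$, the gradient of $\Phi_k$ is a probability vector on the relevant bounded square. So $\Phi_k$ satisfies the inequality in \eqref{eq:fibre}, and $\D$ is consistent for each $u_k$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Anscombe and Aumann(1963)]{AA63} Anscombe, F. J. and Aumann, R. J. (1963). A definition of subjective probability. \emph{Annals of Mathematical Statistics}, 34, 199--205.
\bibitem[Bommier(2017)]{B17} Bommier, A. (2017). A dual approach to ambiguity aversion. \emph{Journal of Mathematical Economics}, 71, 104--118.
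\bibitem[Chandrasekher et~al.(2022)]{CFIL22} Chandrasekher, M., Frick, M., Iijima, R. and Le Yaouanq, Y. (2022). Dual-self representations of ambiguity preferences. \emph{Econometrica}, 90, 1029--1061.
\bibitem[Ellsberg(1961)]{E61} Ellsberg, D. (1961). Risk, ambiguity, and the Savage axioms. \emph{Quarterly Journal of Economics}, 75, 643--669.
\bibitem[Ghirardato et~al.(2004)]{GMM04} Ghirardato, P., Maccheroni, F. and Marinacci, M. (2004). Differentiating ambiguity and ambiguity attitude. \emph{Journal of Economic Theory}, 118, 133--173.
\bibitem[Gilboa and Schmeidler(1989)]{GS89} Gilboa, I. and Schmeidler, D. (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics}, 18, 141--153.
\bibitem[Hansen and Sargent(2001)]{HS01} Hansen, L. P. and Sargent, T. J. (2001). Robust control and model uncertainty. \emph{American Economic Review}, 91(2), 60--66.
\bibitem[Ke and Zhang(2026)]{KZ26} Ke, S. and Zhang, M. (2026). Decision making under multidimensional risk. arXiv:2608.05043.
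\bibitem[Klibanoff(2001)]{K01} Klibanoff, P. (2001). Stochastically independent randomization and uncertainty aversion. \emph{Economic Theory}, 18, 605--620.
\bibitem[Klibanoff et~al.(2005)]{KMM05} Klibanoff, P., Marinacci, M. and Mukerji, S. (2005). A smooth model of decision making under ambiguity. \emph{Econometrica}, 73, 1849--1892.
\bibitem[Maccheroni et~al.(2006)]{MMR06} Maccheroni, F., Marinacci, M. and Rustichini, A. (2006). Ambiguity aversion, robustness, and the variational representation of preferences. \emph{Econometrica}, 74, 1447--1498.
\bibitem[Machina(2004)]{Ma04} Machina, M. J. (2004). Almost-objective uncertainty. \emph{Economic Theory}, 24, 1--54.
\bibitem[Mao et~al.(2023)]{MWW23} Mao, T., Wang, R. and Wu, Q. (2023). Model aggregation for risk evaluation and robust optimization. arXiv:2201.06370.
\bibitem[McConway(1981)]{M81} McConway, K. J. (1981). Marginalization and linear opinion pools. \emph{Journal of the American Statistical Association}, 76, 410--414.
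\bibitem[Mongin(1995)]{M95} Mongin, P. (1995). Consistent Bayesian aggregation. \emph{Journal of Economic Theory}, 66, 313--351.
\bibitem[Nehring(1999)]{N99} Nehring, K. (1999). Capacities and probabilistic beliefs: A precarious coexistence. \emph{Mathematical Social Sciences}, 38, 197--213.
\bibitem[Nehring(2007)]{N07} Nehring, K. (2007). Bernoulli without Bayes: A theory of utility-sophisticated preferences under ambiguity. Working paper, University of California, Davis.
\bibitem[Patterson(1976)]{P76} Patterson, S. J. (1976). The limit set of a Fuchsian group. \emph{Acta Mathematica}, 136, 241--273.
\bibitem[Savage(1954)]{S54} Savage, L. J. (1954). \emph{The Foundations of Statistics}. Wiley.
\bibitem[Schmeidler(1989)]{S89} Schmeidler, D. (1989). Subjective probability and expected utility without additivity. \emph{Econometrica}, 57, 571--587.
\bibitem[Strzalecki(2011)]{S11} Strzalecki, T. (2011). Axiomatic foundations of multiplier preferences. \emph{Econometrica}, 79, 47--73.
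\bibitem[Van Oosten and Wang(2025)]{VW25} Van Oosten, Z. and Wang, R. (2025). Aggregate then evaluate. arXiv:2512.03396.
\bibitem[Van Oosten and Wang(2026)]{VW26} Van Oosten, Z. and Wang, R. (2026). A unified decision model for Bayesian ambiguity and non-affine statistics. arXiv:2610.21111.
\bibitem[Xia(2020)]{X20} Xia, J. (2020). Decision making under uncertainty: A game of two selves. arXiv:2012.07509.
\bibitem[Yaari(1987)]{Y87} Yaari, M. E. (1987). The dual theory of choice under risk. \emph{Econometrica}, 55, 95--115.
\end{thebibliography}

\end{document}
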